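# Brownian motion on closed subsets of Euclidean space, Voronoi cells, and the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Evans, Peled and Ralph extended Lévy's characterization of Brownian motion to closed subsets of the line that are unbounded in both directions. We extend their theorem to every closed subset of $\mathbb R^d$ whose convex hull is open. Their requirement that paths do not skip points is replaced by a condition on volumes of Voronoi cells. A process with the required properties exists from every starting point. It is unique outside a null set that is never visited at positive times, and it is a reversible strong Markov process whose generator is a linearized Monge–Ampère operator.

We then determine the dimensions in which exceptional starting points can occur. If $d\le4$ there are none, and the process is Feller–Dynkin. For each $d\ge5$ we construct a countable closed set for which both conclusions fail. We also show that the finite-volume random walk on Voronoi cells converges to Brownian motion whenever the sites become dense.

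## 1. Introduction

Let $\mathbb T$ be a nonempty closed subset of $\mathbb R^d$. When $d=1$ and $\mathbb T$ is unbounded in both directions, Bhamidi, Evans, Peled and Ralph [2] proved that from each starting point there is exactly one law of a càdlàg $\mathbb T$-valued process $\xi$ such that:

(I′) $\xi$ does not pass from one side of a point of $\mathbb T$ to the other without visiting it,

(II) $\xi$ is a martingale,

(III) $(|\xi_t|^2-td)_{t\ge0}$ is a martingale.

They showed that $\xi$ is a reversible Feller–Dynkin process and found its generator. Their existence proof uses a time change of Brownian motion, and their uniqueness proof uses hitting distributions. Both depend on the order structure of the line.

Our aim is to treat every dimension. It is not enough to allow jumps only between neighboring points. On the triangular lattice, the walk that uses all six directions and the walk that uses three alternate directions both satisfy (II) and (III) when run at the right rate. They even have the same covariance.

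The substitute for (I′) comes from weighted Voronoi cells. For $f\in C_b(\mathbb T)$ and $y\in\mathbb T$, put
$$V_f(y):=\{z\in\mathbb R^d:\tfrac12|z-y|^2+f(y)\le\tfrac12|z-y'|^2+f(y')\text{ for all }y'\in\mathbb T\}.$$
Almost every $z$ lies in the cell of exactly one point $\pi_f(z)$. Let $\mu_f$ be the push-forward of Lebesgue measure by $\pi_f$. We omit the subscript when $f=0$. Thus $\pi$ is the nearest-point map, and for $d=1$ the measure $\mu$ is the reversible measure of [2]. Our condition says that a weight which shrinks no cell is subharmonic:

(I″) if $f\in C_b(\mathbb T)$ and $\mu_f\ge\mu$ on a bounded open set $O$, then $\mathbb E f(\xi_T)\ge\mathbb E f(\xi_S)$ for all bounded stopping times $S\le T$ such that $\xi_t\in O$ for $S\le t<T$.

Like (I′), this condition does not refer to the speed of the process. Given (II) and (III), it is equivalent to (I′) when $d=1$ (Section 5).

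Call $\mathbb T$ *admissible* if its convex hull is open. This holds exactly when $\mu$ is locally finite. For $d=1$ it is the hypothesis of [2], shown there to be necessary. Write $\mathcal P(x)$ for the set of laws of càdlàg $\mathbb T$-valued processes that start at $x$ and satisfy (I″), (II) and (III) in some filtration obeying the usual conditions. Let $\mathbb U$ be the set of $x$ for which $\mathcal P(x)$ has exactly one element, denoted $\mathbb P^x$.

**Theorem 1.1.** *Let $\mathbb T\subseteq\mathbb R^d$ be admissible.*

(i) *The set $\mathcal P(x)$ is nonempty for every $x\in\mathbb T$.*

(ii) *We have $\mu(\mathbb T\setminus\mathbb U)=0$. Under every law in every $\mathcal P(x)$, almost surely $\xi_t\in\mathbb U$ for all $t>0$. The family $(\mathbb P^x)_{x\in\mathbb U}$ is strong Markov and reversible with respect to $\mu$. Its generator in $L^2(\mu)$ acts on $f\in C_c^2(\mathbb R^d)$ by*
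$$(\mathcal Gf)\,\mu=\lim_{\varepsilon\to0}\frac{\mu_{\varepsilon f}-\mu}{2\varepsilon}.$$

(iii) *If $d\le4$, then $\mathbb U=\mathbb T$ and the process is Feller–Dynkin.*

(iv) *For each $d\ge5$ there is a countable admissible $\mathbb T$ for which $\mathbb U\ne\mathbb T$ and no Feller–Dynkin process on $\mathbb T$ satisfies (I″), (II) and (III).*

Parts (i) and (ii) are proved in Section 2, part (iii) in Section 3, and part (iv) in Section 4. Section 5 identifies the process in special cases, and Section 6 collects the standard results that we use.

The main idea is to trap the resolvent of every candidate process between two solutions of a Monge–Ampère equation. For data of size $\delta$, conservation of volume forces these solutions to be within $O(\delta^2)$ in $L^1(\mu)$. A discrepancy of size $\delta$ at a single point involves volume at least of order $\delta^{d/2}$. This is why dimension four is critical.

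For locally finite $\mathbb T$, the generator is the Laplacian of random lattice theory [5] and of finite volume schemes [7]. It is known to be the derivative of the cell volumes with respect to the weights [9]. Bou-Rabee and Gwynne [3] proved that the associated walk converges to Brownian motion, modulo time change, on Voronoi and more general orthogonal tilings of vanishing mesh. For $d\ge3$ they assume a lower bound on the volumes of tiles or the sizes of facets, and they ask whether this is needed. Corollary 5.1 removes the assumption for Voronoi tessellations of $\mathbb R^d$ and retains the time parameter.

The link between Monge–Ampère equations and controlled martingales is classical [8, 12]. Regularity for the linearized equation, under doubling-type assumptions that are unavailable here, is due to Caffarelli and Gutiérrez [4]. Shenfeld and van Handel [17] construct related Dirichlet forms for mixed volumes of arbitrary convex bodies. The Brunn–Minkowski inequality is applied to discrete Monge–Ampère equations in [14]. Approximation through Dirichlet problems, as in Proposition 2.1, also underlies the mixed Monge–Ampère inequalities of [6, 13]. The exponent $d/2$ matches the sharp Alexandrov estimates obtained in [11] for densities bounded above and below.

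Throughout, $|A|$ is the volume of $A$ in the appropriate dimension. The letters $c$ and $C$ denote positive constants that depend only on $d$.

## 2. Brownian motion on a general admissible subset of $\mathbb R^d$

### 2.1. Existence

Put $Q(y):=\frac12|y|^2$ and $\Omega:=\operatorname{conv}\mathbb T$. For $f\in C_b(\mathbb T)$ the function
$$\phi_f(z):=\max_{y\in\mathbb T}\,\bigl(z\cdot y-Q(y)-f(y)\bigr)$$
is finite and convex. The maximizers are subgradients, so $\pi_f=\nabla\phi_f$ almost everywhere. The Legendre transform $u_f$ of $\phi_f$ satisfies $u_f\le Q+f$ on $\mathbb T$, with equality wherever $V_f(y)\ne\emptyset$. In particular it is finite on $\Omega$. Since $\partial u_f$ is the inverse of $\partial\phi_f$, its Monge–Ampère measure is
$$Mu_f=\mu_f.$$

Write $\psi:=u_0$. Then $\psi=Q$ on $\mathbb T$, and $|u_f-\psi|\le\|f\|_\infty$ on $\Omega$. The measure $\mu=M\psi$ is finite on bounded sets. Its support is $\mathbb T$, because $|\pi(z)-y|\le2|z-y|$ for $y\in\mathbb T$.

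**Remark.** If $\Omega$ is not open, some $y\in\mathbb T$ maximizes a nonzero linear function $y'\mapsto e\cdot y'$ over $\mathbb T$. Then $|\pi(z+se)-z|\le|y-z|$ for $s\ge0$, so every neighborhood of $y$ has infinite mass. Admissibility is therefore equivalent to local finiteness of $\mu$.

For admissible sets, write $\mathbb T_n\to\mathbb T$ if $\operatorname{dist}(\cdot,\mathbb T_n)\to\operatorname{dist}(\cdot,\mathbb T)$ pointwise. Objects attached to $\mathbb T_n$ carry the index $n$. In this situation $\phi_n\to\phi$. By (B4) of Section 6, $\pi_n\to\pi$ almost everywhere and $\psi_n\to\psi$ locally uniformly on $\Omega$.

If $A$ is bounded, the sets $A\cap\mathbb T_n$ eventually lie in one compact subset of $\Omega$. Hence the sets $\pi_n^{-1}(A)$ eventually lie in one ball. It follows that $\mu_n\to\mu$ vaguely on $\mathbb R^d$. The same statements hold with a fixed weight $f\in C_b(\mathbb R^d)$.

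Every admissible $\mathbb T$ has *periodic approximations* $\mathbb T_n\to\mathbb T$. To obtain them, take a finite $1/n$-net of $\mathbb T\cap(-n,n)^d$ and translate it by $2n\mathbb Z^d$.

We first put (I″) in a form that is stable under limits:

(M) if $u$ is convex and Lipschitz on $\mathbb R^d$, $0\le\theta\in C_c(\mathbb R^d)$, and $Mu\ge\theta^d\mu$, then
$$u(\xi_t)-\frac d2\int_0^t\theta(\xi_s)\,ds\quad\text{is a submartingale.}\tag{2.1}$$

**Lemma 2.1.** *Let $\xi$ be a square-integrable càdlàg $\mathbb T$-valued martingale.*

(i) *If (M) holds, then (2.1) holds whenever $u$ is convex on $\Omega$, $u/(1+Q)$ is bounded on $\mathbb T$, $0\le\theta\in C_b(\mathbb T)$, and $Mu\ge\theta^d\mu$.*

(ii) *If (III) holds, then (I″) and (M) are equivalent.*

*Proof.* (i) Extend $\theta$ to $\mathbb R^d$ and multiply it by a compactly supported cutoff. The convex Lipschitz functions $\inf_{y'\in\Omega}(u(y')+\rho|\cdot-y'|)$ increase to $u$ as $\rho\to\infty$. They eventually equal $u$ on any compact subset of $\Omega$. Apply (M), let $\rho\to\infty$, and then remove the cutoff.

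(ii) Assume (M), and take $f,O,S,T$ as in (I″). Part (i) with $u=u_f$ and $\theta\uparrow\mathbf 1_O$ gives
$$\mathbb E[u_f(\xi_T)-u_f(\xi_S)]\ge\tfrac d2\,\mathbb E[T-S].\tag{2.2}$$
The inequality $u_f\le Q+f$ is an equality $\mu_f$-almost everywhere. By continuity it is therefore an equality on $O\cap\mathbb T$. Since $\xi_S\in O$ on $\{S<T\}$, we may replace $u_f$ by $Q+f$ in (2.2). Now (III) gives (I″).

Conversely, assume (I″) and take $u,\theta$ as in (M). Let $a>0$, and let $S\le T$ be bounded stopping times such that $\xi$ stays in $O:=\{\theta>a\}$ during $[S,T)$. Put $f:=\max(u/a-Q,-R)$. For large $R$ we have $V_f(y)\supseteq a^{-1}\partial u(y)$ for $y\in O\cap\mathbb T$, so $\mu_f\ge\mu$ on $O$. Apply (I″), let $R\to\infty$, and use (III) to get
$$\mathbb E[u(\xi_T)-u(\xi_S)]\ge\tfrac d2\,a\,\mathbb E[T-S].\tag{2.3}$$
For $a=0$, this holds for all bounded $S\le T$ by Jensen's inequality.

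Fix $s<t$ and $\varepsilon>0$. Put $S_0:=s$ and
$$S_{j+1}:=t\wedge\inf\{r>S_j:|\theta(\xi_r)-\theta(\xi_{S_j})|>\varepsilon\}.$$
For $i\ge1$, apply (2.3) with $a=i\varepsilon$ on events in $\mathcal F_{S_j}$ where $(i+1)\varepsilon<\theta(\xi_{S_j})\le(i+2)\varepsilon$. Use $a=0$ where $\theta(\xi_{S_j})\le2\varepsilon$. This gives
$$\mathbb E\Big[u(\xi_{S_{j+1}})-u(\xi_{S_j})-\frac d2\int_{S_j}^{S_{j+1}}(\theta(\xi_r)-3\varepsilon)\,dr\ \Big|\ \mathcal F_{S_j}\Big]\ge0.$$
Since paths are càdlàg, $S_j=t$ eventually. Sum over $j$, using $\sup_{r\le t}|\xi_r|\in L^2$, and let $\varepsilon\downarrow0$. □

Suppose now that $\mathbb T$ is locally finite. Its cells are compact polytopes. Put $F_{yy'}:=V(y)\cap V(y')$. The *Voronoi walk* is the chain with generator
$$\mathcal Gf(y):=\sum_{y'\ne y}\kappa(y,y')(f(y')-f(y)),\qquad\kappa(y,y'):=\frac{|F_{yy'}|}{2|V(y)|\,|y-y'|},$$
where $|F_{yy'}|$ is $(d-1)$-dimensional volume. It is reversible with respect to $\mu$. For bounded $f$ we also define
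$$\theta_f(y):=\big(|V_f(y)|/|V(y)|\big)^{1/d},\qquad Nf:=\tfrac d2(\theta_f-1).$$

**Lemma 2.2.** *The Voronoi walk satisfies (I″), (II) and (III). Moreover, $Nf(y)\le\mathcal Gf(y)$ whenever $V_f(y)\neq\emptyset$.*

*Proof.* The facet $F_{yy'}$ has outer normal $(y'-y)/|y'-y|$, and its hyperplane is at distance $|y'-y|/2$ from $y$. The divergence theorem shows that $\mathcal G$ annihilates linear functions and that
$$\sum_{y'}|F_{yy'}|\,|y-y'|=2d\,|V(y)|.\tag{2.4}$$
Thus $\mathcal GQ=d/2$. This rules out explosion and gives (II) and (III).

Let $K$ be a nonempty compact convex set such that $u(y')-u(y)\ge z\cdot(y'-y)$ for all $z\in K$ and $y'\in\mathbb T$. Minkowski's inequality (B1) gives
$$\mathcal Gu(y)\ge\frac1{2|V(y)|}\sum_{y'}|F_{yy'}|\max_{z\in K}\frac{z\cdot(y'-y)}{|y'-y|}\ge\frac d2\Big(\frac{|K|}{|V(y)|}\Big)^{1/d}.$$
Taking $K=\partial u(y)$ proves (M). Taking $u=Q+f$ and $K=V_f(y)$ proves the last assertion. □

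**Proposition 2.1.** *Let $\mathbb T_n\to\mathbb T$ be admissible, let $x_n\in\mathbb T_n$ converge to $x$, and let $P_n\in\mathcal P_n(x_n)$. Then $(P_n)$ is tight in the Skorohod topology, and every limit point belongs to $\mathcal P(x)$. In particular, $\mathcal P(x)$ is nonempty and compact for every $x\in\mathbb T$.*

*Proof.* Under $P_n$ we have $\mathbb E|\xi_{S+h}-\xi_S|^2=hd$ for bounded stopping times $S$. Aldous's criterion [1] gives tightness. Under a limit law, $\xi$ is $\mathbb T$-valued. Fatou's lemma shows that it has no fixed discontinuities, so the finite-dimensional distributions converge. The second moment bound then gives (II), and Fatou's lemma shows that $|\xi_t|^2-td$ is a supermartingale.

Take $u,\theta$ as in (M), and an open ball $B_R$ about $0$ that contains the support of $\theta$. By (B3), the convex solutions of
$$Mu_n=(Mu-\theta^d\mu)+\theta^d\mu_n\ \text{ in }B_{2R},\qquad u_n=u\ \text{ on }\partial B_{2R}$$
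converge to $u$ locally uniformly. Fix $\rho$ larger than the Lipschitz constant of $u$, and put
$$\tilde u_n(y):=\min_{|y'|\le R}\big(u_n(y')+\rho|y-y'|\big).$$
Define $\tilde u$ from $u$ in the same way. These functions are convex and $\rho$-Lipschitz, and $\tilde u_n\to\tilde u$ uniformly on $\mathbb R^d$.

For large $n$, convexity makes $u_n$ a $\rho$-Lipschitz function on $B_R$. Hence $\tilde u_n=u_n$ there, and $M\tilde u_n\ge\theta^d\mu_n$. So (2.1) holds for $(\tilde u_n,\theta)$ under $P_n$, and therefore for $(\tilde u,\theta)$ under the limit law. Letting $R\to\infty$ proves (M).

Lemma 2.1(i) with $u=\psi$ and $\theta=1$ now shows that $|\xi_t|^2-td$ is also a submartingale. This proves (III), and hence (I″). For the last assertion, use periodic approximations and the constant sequence $\mathbb T_n=\mathbb T$. □

### 2.2. Uniqueness

We begin with a nonlinear resolvent equation. For periodic objects, all norms, integrals and masses are taken over one period. Norms refer to $\mu$.

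**Lemma 2.3.** *There is $c_0=c_0(d)>0$ with the following property. Let $\mathbb T$ be locally finite and periodic, and let $R_\lambda$ be the resolvent of its Voronoi walk. If $\lambda>0$ and $g$ is periodic with $\|g\|_\infty\le c_0$, then there is a periodic $f$ such that*
$$\lambda f-Nf=g,\qquad\lambda\|f\|_\infty\le c_0,\qquad\tfrac12\le\theta_f\le\tfrac32.$$
*Moreover, $f=R_\lambda(g-D)$, where $D\ge0$ and $\|D\|_1\le C\|g\|_2^2$.*

*Proof.* The map $N$ is continuous on the finite-dimensional space of periodic functions and vanishes on constants. If $f\le f'$ and $f(y)=f'(y)$, then $V_f(y)\subseteq V_{f'}(y)$, so $Nf(y)\le Nf'(y)$.

Call $f$ a subsolution if $\lambda f-Nf\le g$. The constant $-c_0/\lambda$ is a subsolution, and so is the maximum of two subsolutions. Evaluating at a maximum point shows that every subsolution is at most $c_0/\lambda$. There is therefore a largest subsolution $f$. It solves the equation, since otherwise it could be raised slightly on the translates of one point. We have $\|Nf\|_\infty\le2c_0$, which gives the bounds on $\theta_f$ if $c_0\le1/8$.

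By Lemma 2.2, $D:=\mathcal Gf-Nf\ge0$, and clearly $f=R_\lambda(g-D)$. The weighted cells tile space, so $\int(\theta_f^d-1)\,d\mu=0$. Also $\theta_f^d-1\le2Nf+C(Nf)^2$ and $\int\mathcal Gf\,d\mu=0$. Hence
$$\|D\|_1=-\int Nf\,d\mu\le C\|Nf\|_2^2.$$
Now $Nf=\lambda R_\lambda g-g-\lambda R_\lambda D$. Here $\|\lambda R_\lambda D\|_1=\|D\|_1$ and $\|\lambda R_\lambda D\|_\infty=\|\lambda R_\lambda g-\lambda f\|_\infty\le2c_0$. Therefore
$$\|Nf\|_2^2\le8\|g\|_2^2+4c_0\|D\|_1.$$
If $c_0$ is small, the last term can be absorbed. □

Return to a general admissible $\mathbb T$, with periodic approximations $\mathbb T_n$. For $x\in\mathbb T$ and $t>0$, put
$$K_t(x):=\{z:|z-x|^2<\operatorname{dist}(z,\mathbb T)^2+2t\}.$$
This set is convex and contains the open ball of radius $\sqrt{2t}$ about $x$.

Suppose that $v_n$ is periodic on $\mathbb T_n$, that $x_n\to x$, and that $v_n(x_n)\ge2t$. If $z\in K_t(x)$ and $n$ is large, the point $y=\pi_{n,-v_n}(z)$ satisfies
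$$\tfrac12|z-y|^2-v_n(y)\le\tfrac12|z-x_n|^2-2t\le\tfrac12|z-y|^2-t.$$
So $v_n(y)\ge t$, and Fatou's lemma yields the Alexandrov-type estimate
$$c\,t^{d/2}\le|K_t(x)|\le\liminf_n\mu_{n,-v_n}\{v_n\ge t\}.\tag{2.5}$$

For $P\in\mathcal P(x)$ and $g\in C_c(\mathbb T)$, define
$$R^P_\lambda g:=\mathbb E^P\int_0^\infty e^{-\lambda t}g(\xi_t)\,dt,\qquad\omega_\lambda g(x):=\max_{P,P'\in\mathcal P(x)}\big(R_\lambda^Pg-R_\lambda^{P'}g\big).$$
By Proposition 2.1, $\omega_\lambda g$ is upper semicontinuous.

**Lemma 2.4.** *Let $\lambda\ge1$ and $g\in C_c(\mathbb T)$ with $\|g\|_\infty\le c_0$. Then*
$$\int\omega_\lambda g\,d\mu\le C\|g\|_2^2,\tag{2.6}$$
*and for every $x\in\mathbb T$ and $P\in\mathcal P(x)$,*
$$R_\lambda^Pg\le C\|g\|_1^{2/(d+2)}.\tag{2.7}$$

*Proof.* Extend $g$ to a function in $C_c(\mathbb R^d)$ with the same bound, and periodize it. Let $f_n^\pm$ and $D_n^\pm$ be given by Lemma 2.3 for $\pm g$ on $\mathbb T_n$. Let $u_n^\pm$ be the convex functions attached to the weights $f_n^\pm$. All cells are nonempty, so $f_n^\pm=u_n^\pm-\psi_n$ on $\mathbb T_n$.

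Since $|u_n^\pm-\psi_n|\le c_0/\lambda$, we may pass to a subsequence along which $u_n^\pm\to u^\pm$ locally uniformly on $\Omega$. Put $f^\pm:=u^\pm-\psi$. By (B2),
$$Mu^\pm=\big(1+\tfrac2d(\lambda f^\pm\mp g)\big)^d\mu.$$
By Lemma 2.1(i) and (III), the process $f^\pm(\xi_t)-\int_0^t(\lambda f^\pm\mp g)(\xi_s)\,ds$ is a submartingale under every $P\in\mathcal P(x)$. Integrating its expectation against $\lambda e^{-\lambda t}\,dt$ gives
$$f^+(x)\le R^P_\lambda g\le-f^-(x).\tag{2.8}$$

Thus $\omega_\lambda g\le-(f^++f^-)$. On $\mathbb T_n$ the function $-(f_n^++f_n^-)=R_{n,\lambda}(D_n^++D_n^-)$ is nonnegative, with integral at most $C\int g^2\,d\mu_n$. Passing to the limit proves (2.6).

Lemma 2.3 also gives $\limsup_n\|f_n^-\|_1\le C\|g\|_1$. Suppose $0<2t<R_\lambda^Pg$. By (2.8), we may apply (2.5) with $v_n=-f_n^-$. Since $\mu_{n,f_n^-}\le(3/2)^d\mu_n$, we obtain $ct^{d/2}\le C\|g\|_1/t$. This proves (2.7). □

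**Proposition 2.2.** *The set $\mathbb U$ is a $G_\delta$, and $\mu(\mathbb T\setminus\mathbb U)=0$. Under any $P\in\mathcal P(x)$, almost surely $\xi_t\in\mathbb U$ for all $t>0$. The family $(\mathbb P^x)_{x\in\mathbb U}$ is weakly continuous and strong Markov.*

*Proof.* The left side of (2.6) is homogeneous of degree one in $g$, and the right side of degree two. Replacing $g$ by $\delta g$ and letting $\delta\downarrow0$ shows that $\omega_\lambda g=0$ almost everywhere.

Let $\mathbb U'$ be the set where $\omega_\lambda g=0$ for all integers $\lambda\ge1$ and all $g$ in a countable dense subset of $C_c(\mathbb T)$. It is a $G_\delta$ with null complement, and it contains $\mathbb U$. By uniqueness of Laplace transforms and right-continuity, the one-dimensional distributions from any $x\in\mathbb U'$ are determined.

By (2.7), the measure $R^P_\lambda$ is absolutely continuous with respect to $\mu$. Hence, for every $x\in\mathbb T$ and $P\in\mathcal P(x)$,
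$$P\{\xi_t\in\mathbb U'\}=1\quad\text{for almost every }t.\tag{2.9}$$

Condition (M) need only be checked for countably many pairs $(u,\theta)$. Indeed, given bounds on the Lipschitz constant of $u$ and on the size and support of $\theta$, the pairs form a separable space under locally uniform convergence, and (2.1) passes to limits in it. Optional sampling therefore shows that, for a bounded stopping time $S$, the conditional law of $\xi_{S+\cdot}$ given $\mathcal F_S$ almost surely belongs to $\mathcal P(\xi_S)$.

For $x\in\mathbb U'$, this determines the finite-dimensional distributions at the times in (2.9), and hence the whole law. So $\mathbb U'=\mathbb U$.

Suppose that the process started at $x\in\mathbb U$ leaves $\mathbb U$ with positive probability. Then, with positive probability, it enters one of the closed sets $\{\omega_\lambda g\ge1/k\}$ before some time $t_0$. Let $S$ be the entrance time, truncated at $t_0$. By (B5), there are Borel choices $y\mapsto P_y^\pm\in\mathcal P(y)$ that respectively maximize and minimize $R_\lambda^Pg$.

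Run the process until $S$ and continue it with law $P^\pm_{\xi_S}$. Concatenation preserves (II), (III) and (M), so both resulting laws belong to $\mathcal P(x)$. Their values of $R^P_\lambda g$ differ by $\mathbb E[e^{-\lambda S}\omega_\lambda g(\xi_S)]>0$, a contradiction.

Thus $\mathbb U$ is never left. Together with (2.9) and the statement about conditional laws, this gives the assertion about paths and the strong Markov property. Weak continuity follows from Proposition 2.1. □

The conditioning and selection arguments in this proof follow Stroock and Varadhan [18].

### 2.3. Reversibility and the generator

Write $P_t$ and $R_\lambda$ for the semigroup and resolvent on $\mathbb U$. Let $P_{n,t}$ be the semigroup of the Voronoi walk on the periodic approximation $\mathbb T_n$. Propositions 2.1 and 2.2 give, for $g\in C_c(\mathbb R^d)$,
$$(P_{n,t}g)(\pi_n(z))\to(P_tg)(\pi(z))\quad\text{for almost every }z.\tag{2.10}$$

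**Proposition 2.3.** *The semigroup $(P_t)$ is symmetric and strongly continuous on $L^2(\mu)$. For each $f\in C_c^2(\mathbb R^d)$ there is a bounded, compactly supported function $\mathcal Gf$ such that*
$$\Big\|\frac{\mu_{\varepsilon f}-\mu}{2\varepsilon}-(\mathcal Gf)\mu\Big\|_{TV}=O(|\varepsilon|)\tag{2.11}$$
*and $P_tf-f=\int_0^tP_s\mathcal Gf\,ds$ holds $\mu$-almost everywhere.*

*Proof.* For $g,h\in C_c(\mathbb R^d)$, write $\int hP_{n,t}g\,d\mu_n$ as an integral in $z$. By (2.10) and dominated convergence, it tends to $\int hP_tg\,d\mu$. This proves symmetry, so $P_t$ is a contraction on every $L^p(\mu)$. Since $P_tg\to g$ pointwise as $t\downarrow0$ and $\|P_tg\|_2\le\|g\|_2$, strong continuity follows.

Let $L$ bound the operator norm of the Hessian of $f$. By (2.4), $|\mathcal G_nf|\le Ld/2$. For $|\varepsilon|L\le1/2$, Taylor's formula gives
$$(1-|\varepsilon|L)(V_n(y)-y)\subseteq V_{n,\varepsilon f}(y)-y-\varepsilon\nabla f(y)\subseteq(1+|\varepsilon|L)(V_n(y)-y).$$
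Hence $|\theta_{n,\varepsilon f}-1|\le|\varepsilon|L$. By Lemma 2.2,
$$e_n:=\varepsilon\mathcal G_nf-\tfrac12(\theta_{n,\varepsilon f}^d-1)\ge-CL^2\varepsilon^2.$$

The maps $\pi_n$ and $\pi_{n,\varepsilon f}$ agree unless one of them takes its value in the support of $f$. The corresponding cells are bounded uniformly in large $n$ and small $\varepsilon$. So both terms of $e_n$ are supported in a fixed ball, and both have integral zero. It follows that $\int|e_n|\,d\mu_n=O(\varepsilon^2)$, uniformly in $n$.

Along a subsequence, $(\mathcal G_nf)\circ\pi_n$ converges weak-$*$ in $L^\infty(\mathbb R^d)$ to a compactly supported function $\Gamma$. Define $(\mathcal Gf)\mu$ to be the push-forward of $\Gamma(z)\,dz$ by $\pi$. Then $(\mathcal G_nf)\mu_n\to(\mathcal Gf)\mu$ vaguely, and (2.11) follows from lower semicontinuity of total variation. Finally, (2.10) lets us pass to the limit in
$$\int g\,(P_{n,t}f-f)\,d\mu_n=\int_0^t\!\!\int(P_{n,s}g)\,\mathcal G_nf\,d\mu_n\,ds.\qquad\square$$

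This proves parts (i) and (ii) of Theorem 1.1. We do not describe the full domain of the generator.

## 3. Uniqueness from every point when $d\le4$

We first sharpen the use of (2.5).

**Lemma 3.1.** *Let $d\le4$, $\lambda\ge1$, and $g\in C_c(\mathbb T)$ with $\|g\|_\infty\le c_0$. If $0<4t<\omega_\lambda g(x)$, then*
$$|K_t(x)|\le C\big(t^{-2}\|g\|_2^4+\|g\|_2^2\big).$$

*Proof.* Use the notation of the proof of Lemma 2.4, but work on $\mathbb T_n$ and suppress the index $n$. Put
$$\bar D:=\tfrac12(D^++D^-),\qquad v:=-\tfrac12(f^++f^-)=R_\lambda\bar D\ge0.$$
By (2.8), estimate (2.5) applies to these functions $v$. It remains to bound $\mu_{-v}\{v\ge t\}$.

The cells are defined by linear inequalities, so $V_{-v}(y)\supseteq\frac12V_{f^+}(y)+\frac12V_{f^-}(y)$. The Brunn–Minkowski inequality gives
$$\theta_{-v}\ge\tfrac12(\theta_{f^+}+\theta_{f^-})=1-\tfrac2d\lambda v,$$
and hence $\mu_{-v}\ge(1-2\lambda v)\mu$. The measures $\mu_{-v}$ and $\mu$ have equal total mass. Applying the last inequality on $\{v<t\}$, we get
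$$\mu_{-v}\{v\ge t\}\le\mu\{v\ge t\}+2\|\bar D\|_1.\tag{3.1}$$

Next we derive a Sobolev inequality by the usual finite volume argument; compare [7]. For periodic $h\ge0$, put
$$\mathcal E(h):=-\int h\,\mathcal Gh\,d\mu=\frac14\sum_y\sum_{y'}\frac{|F_{yy'}|}{|y-y'|}(h(y)-h(y'))^2,$$
where $y$ ranges over a period. By Cauchy–Schwarz and (2.4), the total variation of $h^3\circ\pi$ over a period is at most
$$\frac32\sum_y\sum_{y'}|F_{yy'}|\,|h(y)-h(y')|\,h(y)^2\le C\,\mathcal E(h)^{1/2}\|h\|_4^2.$$
Its $L^1$ norm is at most $\|h\|_2\|h\|_4^2$. For $d\le4$, the space $BV$ of a unit cube embeds in $L^{4/3}$. Summing over unit cubes gives
$$\|h\|_4^2\le C\big(\mathcal E(h)+\|h\|_2^2\big).$$

Take $h=v\wedge t$. Then
$$\mathcal E(h)+\|h\|_2^2\le\int h\,(\lambda-\mathcal G)v\,d\mu\le t\|\bar D\|_1,$$
so $\mu\{v\ge t\}\le Ct^{-2}\|\bar D\|_1^2$. Combine this with (3.1) and Lemma 2.3. □

**Proposition 3.1.** *If $d\le4$, then $\mathbb U=\mathbb T$ and $(P_t)$ is a Feller–Dynkin semigroup.*

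*Proof.* Suppose that $x\notin\mathbb U$, and translate so that $x=0$. Choose $\alpha\ge1$ and $P,P'\in\mathcal P(0)$ with $R_\alpha^P\ne R_\alpha^{P'}$.

Let $g\in C_c(\mathbb T)$ be any function with $a:=\omega_\alpha g(0)>0$, and put $b:=\|g\|_2/a$. Lemma 3.1, applied to $(5t/a)g$, gives
$$c\,t^{d/2}\le|K_t(0)|\le C(b^4+b^2)\,t^2\quad\text{for all small }t.\tag{3.2}$$
This is impossible if $d\le3$. For $d=4$ it has two consequences.

First, $b\ge c$. Thus $\omega_\alpha g(0)\le C\|g\|_2$ for every $g\in C_c(\mathbb T)$. By (2.7) we can write $R^P_\lambda-R^{P'}_\lambda=h_\lambda\mu$ with $h_\lambda\in L^1(\mu)$, and we conclude that $h_\alpha\in L^2(\mu)$.

Second, $\mu\{|y|<r\}=O(r^4)$ as $r\downarrow0$. To see this, note that $K_t(0)=\{\phi<t\}$ is convex, contains the ball of radius $\sqrt{2t}$, and has volume $O(t^2)$. For some $L$ and all small $t$, it therefore lies in $\{|z|<L\sqrt t\}$. By convexity, $\phi(z)\ge|z|\sqrt t/L$ when $|z|\ge L\sqrt t$. On the other hand, $\phi(z)\le z\cdot\pi(z)$. With $r=\sqrt t/L$, the inequality $|\pi(z)|<r$ thus forces $|z|<L^2r$.

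By Proposition 2.2, both $P$ and $P'$ evolve according to $(P_t)$ at positive times. The resolvent equation and symmetry give, for $\lambda>\alpha$,
$$h_\alpha-h_\lambda=(\lambda-\alpha)R_\lambda h_\alpha=(\lambda-\alpha)R_\alpha h_\lambda.$$
The first equality and strong continuity show that $\|h_\lambda\|_2\to0$ as $\lambda\to\infty$. The second expression shows that $\alpha\|h_\alpha\|_1\le\lambda\|h_\lambda\|_1$.

The probability measures $\lambda R_\lambda^P$ and $\lambda R_\lambda^{P'}$ have second moment $d/\lambda$. So for every $A>0$,
$$\alpha\|h_\alpha\|_1\le\lambda\|h_\lambda\|_1\le\lambda\,\mu\{|y|<A/\sqrt\lambda\}^{1/2}\|h_\lambda\|_2+2d/A^2.$$
The factor multiplying $\|h_\lambda\|_2$ stays bounded as $\lambda\to\infty$. Let $\lambda\to\infty$ and then $A\to\infty$. We obtain $h_\alpha=0$, a contradiction.

Hence $\mathbb U=\mathbb T$. By Proposition 2.1, $P_t$ preserves bounded continuous functions. The identity $\mathbb E^x|\xi_t-x|^2=td$ shows that it preserves $C_0(\mathbb T)$ and is strongly continuous there. □

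## 4. A lacunary set with an exceptional point when $d\ge5$

Fix $d\ge5$, and index coordinates modulo $d$. For $k\in\mathbb Z$, put $r_k:=4^{-k|k|}$ and
$$(a_k,b_k):=\begin{cases}(2r_k,\,r_k),&k\text{ even},\\(r_k,\,2r_k),&k\text{ odd}.\end{cases}$$
Define
$$\mathbb A_n:=\prod_{i=1}^d\{\pm a_k:k\equiv i \ (\mathrm{mod}\ d),\ k\le n\},$$
and define $\mathbb B_n$ in the same way from $(b_k)$. The locally finite sets $\mathbb T_n:=\mathbb A_n\cup\mathbb B_n$ increase with $n$. They converge to the closure $\mathbb T$ of their union, which is countable and has convex hull $\mathbb R^d$.

We show that a walk started near $0$ remembers in which product it began. At each scale, two coordinates stay fixed and hold this information until a third has grown.

**Proposition 4.1.** *For this set, $0\notin\mathbb U$. No Feller–Dynkin process on $\mathbb T$ satisfies (I″), (II) and (III).*

*Proof.* Consider the Voronoi walk on $\mathbb T_n$. Take $k$ large, depending only on $d$, with $k\le n-d+1$. Put
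$$S_k:=\{y\in\mathbb A_n:\ |y_k|=a_k,\ |y_{k+1}|=a_{k+1},\ |y_l|\le a_k\text{ for all }l\},$$
a nonempty finite set. Let $\Lambda_k:=r_{k+1}r_{k-4}$. Then
$$\frac{r_{k-1}^2}{\Lambda_k}=4^{15-2k},\qquad\Lambda_k\le r_{k-2}^2,\qquad\Lambda_k\le r_mr_{m-d}\quad(m=k,k+1).\tag{4.1}$$
The last inequality is where we use $d\ge5$. Write $i$ for the coordinate $k-1$.

*Step 1: a lower bound on one jump rate.* Let $y\in S_k$. By symmetry, assume that its coordinates are positive. Then $y_i=a_j$ for some $j\ge k-1+d$. Obtain $y'$ by replacing this coordinate with $a_{j-d}$. We claim that
$$\kappa(y,y')\,|y-y'|^2\ge2^{-d}.\tag{4.2}$$

The cell of $y$ in $\mathbb A_n$ is a box $\prod_lI_l$. The cell $V(y)$ is the part of that box where the concave function
$$W(z):=\operatorname{dist}(z,\mathbb B_n)^2-|z-y|^2$$
is nonnegative. We have $I_i\subseteq[0,2r_{k-1}]$ and $|I_i|\le|y-y'|$. Since $W$ is a sum of functions of single coordinates, moving $z_i$ within $I_i$ changes $W$ by at most $8r_{k-1}^2$.

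Choose $m\in\{k,k+1\}$ with $a_m=2r_m$. Obtain $z^*$ from $y$ by replacing coordinate $m$ with $s:=r_{m-d}/4$. Then $z^*$ lies in the box, and
$$W(z^*)\ge(s-r_m)^2-(s-2r_m)^2\ge sr_m\ge\Lambda_k/4.$$
For every $z\in V(y)$, concavity gives $W(\frac12(z+z^*))\ge\Lambda_k/8\ge8r_{k-1}^2$. Moving coordinate $i$ of this midpoint to the right end of $I_i$ therefore gives a point of $F_{yy'}$.

So $F_{yy'}$ contains a half-scale copy of the projection of $V(y)$ along coordinate $i$. Hence $|F_{yy'}|\ge2^{1-d}|V(y)|/|I_i|$, which proves (4.2).

*Step 2: the exit time.* Start the walk at $x\in S_k$. Let $\sigma$ be the first time that it leaves $S_k$ or changes one of the coordinates $k,k+1$.

Let $\chi$ be the convex $C^1$ function that equals $s^2$ for $|s|\le2r_{k-1}$ and is affine on the two remaining half-lines. Since $\mathcal G$ annihilates linear functions, (4.2) shows that $\mathcal G$ applied to $y\mapsto\chi(y_i)$ is at least $2^{-d}$ on $S_k$.

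On $\mathbb T_n$, either $|y_i|\le2r_{k-1}$ or $|y_i|\ge r_{k-1-d}$. Hence $\chi(y_i)\le4r_{k-1}^2+\eta_k|y|^2$, where $\eta_k:=4r_{k-1}/r_{k-1-d}\to0$. Dynkin's formula and (III) give
$$2^{-d}\,\mathbb E[\sigma\wedge t]\le4r_{k-1}^2+\eta_k\big(|x|^2+d\,\mathbb E[\sigma\wedge t]\big).$$
For large $k$ it follows that
$$\mathbb E\sigma\le Cr_{k-1}^2.\tag{4.3}$$

*Step 3: two coordinates stay fixed.* Put $p(y):=(y_k/r_k,\ y_{k+1}/r_{k+1})$, so that $|p(x)|^2=5$. Define
$$H(y):=5-p(x)\cdot p(y)+2|y|^2/\Lambda_k.$$
We claim that $H\ge0$ on $\mathbb T_n$, and that $H(y)<1/8$ forces $p(y)=p(x)$ and $|y|<r_{k-2}$.

Suppose first that both entries of $p(y)$ have modulus at most $2$. The alternation in $(a_k,b_k)$ then gives $|p(y)|^2\le5$, so
$$5-p(x)\cdot p(y)\ge\tfrac12|p(x)-p(y)|^2.$$
The right side is at least $1/8$ unless $p(y)=p(x)$. The assertion about $|y|$ follows from (4.1).

In the remaining case, each entry of modulus greater than $2$ has $|y_m|\ge r_{m-d}$, and so $|y_m|/r_m\le y_m^2/\Lambda_k$. Hence $p(x)\cdot p(y)\le4+2|y|^2/\Lambda_k$, and $H(y)\ge1$. This proves the claim.

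By (II) and (III), $H(\xi)$ is a nonnegative submartingale. For any stopping time $\tau$ with $\mathbb E\tau\le Cr_{k-1}^2$, Doob's inequality gives
$$\mathbb P\Big\{\sup_{t\le\tau}H(\xi_t)\ge\tfrac18\Big\}\le\frac{16(|x|^2+d\,\mathbb E\tau)}{\Lambda_k}\le C\,16^{-k}.\tag{4.4}$$

If $H(\xi_\sigma)<1/8$, then coordinates $k$ and $k+1$ of $\xi_\sigma$ are unchanged. Thus $\xi_\sigma\in\mathbb A_n\setminus S_k$. Some coordinate then has modulus strictly between $a_k$ and $a_{k-2}$, which means that $\xi_\sigma\in S_{k-1}$.

*Step 4: iteration.* Start at $x_n\in S_{n-d+1}$, so that $x_n\to0$, and fix $k$. Apply (4.3) and (4.4) successively at the levels $n-d+1,\dots,k+1$, stopping if a passage to the next level fails. The total failure probability is at most $C16^{-k}$, and the expected total duration is at most $Cr_k^2$.

Put $t:=r_{k-1}^2$. Markov's inequality shows that the walk reaches $S_k$ by time $t$ with probability at least $1-C16^{-k}$. One more application of (4.4) keeps coordinate $k$ fixed for a further time $t$. If $k$ is large enough, then for all large $n$,
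$$\mathbb P\{|(\xi_t)_k|=a_k\}\ge2/3.$$

By Proposition 2.1, some law in $\mathcal P(0)$ satisfies the same inequality. Interchanging $(a_k)$ and $(b_k)$ gives a law in $\mathcal P(0)$ with $\mathbb P\{|(\xi_t)_k|=b_k\}\ge2/3$. These laws have different distributions at time $t$.

Finally, suppose that a Feller–Dynkin semigroup $(\tilde P_t)$ gave a process with the three properties. It would agree with $(P_t)$ on $\mathbb U$. For every law in $\mathcal P(0)$ and $g\in C_0(\mathbb T)$, Proposition 2.2 would give
$$\mathbb Eg(\xi_t)=\lim_{s\downarrow0}\mathbb E\,\tilde P_tg(\xi_s)=\tilde P_tg(0).$$
This contradicts what we have just proved. □

## 5. The line, the whole space, and limits of Voronoi walks

If $\mathbb T$ is locally finite, every point is an atom of $\mu$. So $\mathbb U=\mathbb T$ in every dimension, and the process is the Voronoi walk. We now check that Theorem 1.1 also contains the two motivating cases.

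**Proposition 5.1.** (i) *If $d=1$ and (II) and (III) hold, then (I′) and (I″) are equivalent.*

(ii) *If $\mathbb T=\mathbb R^d$, then $\mathcal P(x)$ consists of the law of standard Brownian motion started at $x$.*

*Proof.* (i) Assume (I′), and take $f,O,S,T$ as in (I″). Put
$$\ell(a):=\mathbb E\big[|\xi_T-a|-|\xi_S-a|\big]\ge0.$$
The variable $\xi_S$ is bounded on $\{S<T\}$. So Taylor's formula and optional stopping give, for convex $u$,
$$\mathbb E[u(\xi_T)-u(\xi_S)]=\tfrac12\int\ell\,dMu.$$
A point $a\in\mathbb T\setminus O$ is not visited during $[S,T)$. By (I′), it does not lie strictly between $\xi_S$ and $\xi_T$, and optional stopping gives $\ell(a)=0$. Hence
$$\int\ell\,d\mu_f\ge\int\ell\,d\mu=\mathbb E[T-S].$$
This is (2.2), which implies (I″).

Conversely, the process constructed in [2, Proposition 2.1] satisfies (I′), (II) and (III), and hence (I″). By Proposition 3.1, its law is the only element of $\mathcal P(x)$.

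(ii) For $f\in C_c^\infty(\mathbb R^d)$ and small $\varepsilon$, apply Lemma 2.1(i) with
$$u=Q+\varepsilon f,\qquad\theta=\det(I+\varepsilon\nabla^2f)^{1/d}=1+\tfrac\varepsilon d\Delta f+O(\varepsilon^2).$$
Use (III), divide by $\varepsilon$, and let $\varepsilon\to0$ from each side. It follows that $f(\xi_t)-\frac12\int_0^t\Delta f(\xi_s)\,ds$ is a martingale. This characterizes Brownian motion. □

The next result gives a description of the process that does not mention (I″).

**Corollary 5.1.** *Let $\mathbb T_n\to\mathbb T$ be admissible, with each $\mathbb T_n$ locally finite. Let $x_n\in\mathbb T_n$ converge to $x\in\mathbb U$. Then the Voronoi walks started at $x_n$ converge in law to $\mathbb P^x$ in the Skorohod topology. In particular, if $\operatorname{dist}(z,\mathbb T_n)\to0$ for every $z\in\mathbb R^d$, they converge to standard Brownian motion, in every dimension and for every limiting starting point.*

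*Proof.* Combine Lemma 2.2 with Propositions 2.1 and 5.1. □

**Remark.** Jumps of a Skorohod limit are limits of jumps, and the approximating cells are locally uniformly bounded. So every jump of the process joins two points whose Voronoi cells meet. In this sense the paths do not skip points in any dimension.

## 6. Background on convex bodies and Monge–Ampère measures

We use the following standard results.

**(B1)** [16, Sections 7.1 and 7.2] For nonempty compact convex sets $K,K'\subset\mathbb R^d$, the Brunn–Minkowski inequality states that
$$|K+K'|^{1/d}\ge|K|^{1/d}+|K'|^{1/d}.$$
If $V$ is a $d$-dimensional polytope with facets $F_j$ and outer unit normals $n_j$, Minkowski's inequality states that
$$\sum_j|F_j|\max_{z\in K}z\cdot n_j\ge d\,|V|^{(d-1)/d}|K|^{1/d}.$$

**(B2)** [10, Sections 1.1 and 1.2] For a convex function $u$ on an open convex set, $Mu(A):=|\bigcup_{y\in A}\partial u(y)|$ defines a Radon measure. It depends locally on $u$, and has density $\det\nabla^2u$ when $u$ is $C^2$. If $u_n\to u$ locally uniformly, then the subgradients are uniformly bounded on compact sets and $Mu_n\to Mu$ vaguely.

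**(B3)** [10, Section 1.6] Let $B$ be an open ball, $\nu$ a finite measure on $B$, and $h\in C(\partial B)$. There is a unique convex $u\in C(\bar B)$ with $Mu=\nu$ in $B$ and $u=h$ on $\partial B$. If $\nu_n\to\nu$ vaguely with bounded total masses, the corresponding solutions converge locally uniformly.

**(B4)** [15, Theorems 7.17, 11.34 and 12.35] Suppose that finite convex functions $\phi_n$ on $\mathbb R^d$ converge pointwise to a finite $\phi$. Then $\nabla\phi_n\to\nabla\phi$ almost everywhere. Their Legendre transforms converge locally uniformly on the interior of the set where the transform of $\phi$ is finite.

**(B5)** [18, Section 12.1] Let $y\mapsto\mathcal K(y)$ map a separable metric space to the nonempty compact subsets of a Polish space. Suppose that whenever $y_n\to y$, every sequence $P_n\in\mathcal K(y_n)$ has a limit point in $\mathcal K(y)$. Then for each bounded continuous function there is a Borel selection $y\mapsto P_y\in\mathcal K(y)$ that maximizes it over $\mathcal K(y)$.
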